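\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb}

\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newproof{proof}{Proof}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\At}{\mathcal{A}}

\begin{document}

\begin{frontmatter}

\title{Hughes' solvability conjecture for commutative semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture going back to Hughes states that the autotopism group of every finite semifield is solvable. We prove it for all commutative semifields whose middle nucleus has order $q\not\equiv 3\pmod 4$, with no restriction on the dimension. This covers characteristic $2$ and every characteristic $p\equiv 1\pmod 4$. For $q\equiv3\pmod4$ and order $p^n$, we prove it unless $6\mid n$, or $p\equiv 11\pmod{12}$ and $4\mid n$. In the cases left open there is at most one non-abelian composition factor. Finally, the automorphism group of every finite commutative semifield is shown to be solvable.
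\end{abstract}

\end{frontmatter}

\section{Introduction}

A finite \emph{presemifield} is a finite vector space over $\F_p$ with a bilinear multiplication $*$ that has no zero divisors. If there is a multiplicative identity, it is a \emph{semifield}. All presemifields in this paper are finite. The \emph{middle nucleus} of a semifield $\Sf$ is the finite field
$$N_m(\Sf)=\{a\in\Sf : (x*a)*y=x*(a*y)\text{ for all }x,y\in\Sf\}.$$

It is convenient to keep the factors and the products in two different spaces. So we write a commutative presemifield of order $p^n$ as $\PP=(X,W,*)$, where $X$ and $W$ have dimension $n\geq1$ over $\F_p$, and $*:X\times X\to W$ is symmetric, bilinear and without zero divisors. For $e\neq0$, the map $R_e:x\mapsto x*e$ is a bijection from $X$ to $W$. The product $R_e^{-1}(x*y)$ turns $X$ into a commutative semifield with identity $e$. We put
$$f(x)=x*x .$$
For odd $p$, the maps $f$ which arise in this way are the planar Dembowski--Ostrom functions, see \cite{CH,ZP}. Nonzero subspaces $X'\subseteq X$ and $W'\subseteq W$ of equal dimension with $X'*X'\subseteq W'$ form a \emph{sub-presemifield}.

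\begin{definition}
An \emph{autotopism} of $\PP$ is a triple $(M,N,L)$ of linear bijections with
$$M(x)*N(y)=L(x*y)\qquad\text{for all }x,y\in X.$$
It is \emph{strong} if $M=N$. The autotopisms form the \emph{autotopism group} $\At(\PP)$.
\end{definition}

A strong autotopism $(g,g,\hat g)$ is determined by $g$. We therefore regard the strong autotopisms as a subgroup $G(\PP)$ of $\mathrm{GL}(X)$, with a homomorphism $g\mapsto\hat g$ to $\mathrm{GL}(W)$. It contains the nonzero scalars of $\F_p$. For odd $p$, it is the group of linear self-equivalences of $f$. The automorphisms of a commutative semifield are the elements of $G$ which fix the identity.

The following reduction is standard, compare \cite{CH}. Put
$$\Nu=\{\lambda\in\mathrm{End}(X):\lambda x*y=x*\lambda y\text{ for all }x,y\in X\},$$
and let $G_0(\PP)$ be the group of those $g\in G(\PP)$ which commute with every element of $\Nu$.

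\begin{lemma}\label{le:reduction}
The set $\Nu$ is a field, isomorphic to the middle nucleus of the semifield associated with $\PP$. There is a series $G_0(\PP)\trianglelefteq\At_0\trianglelefteq\At(\PP)$ with cyclic quotients. In particular, a subgroup of $\At(\PP)$ is solvable if its intersection with $G_0(\PP)$ is solvable.
\end{lemma}
\begin{proof}
We may assume that $X=W$ is a semifield with identity $e$. If $\lambda\in\Nu$ and $a=\lambda e$, then $\lambda x=x*a$, and the definition of $\Nu$ says that $a\in N_m$. Conversely, for $a,b\in N_m$ we have $R_a\in\Nu$ and $R_aR_b=R_{b*a}$. Hence $\Nu\cong N_m$.

Let $(M,N,L)$ be an autotopism and $\lambda=NM^{-1}$. Commutativity gives $Mx*Ny=Nx*My$, so $\lambda\in\Nu^*$. For $\mu\in\Nu$ we have
$$L(M^{-1}\mu Mx*y)=\mu Mx*\lambda My=Mx*\lambda\mu My=L(x*M^{-1}\mu My).$$
Thus $M$ normalizes $\Nu$, and we get a homomorphism from $\At(\PP)$ to the cyclic group $\mathrm{Aut}(\Nu)$. Let $\At_0$ be its kernel. On $\At_0$, the map $(M,N,L)\mapsto\lambda$ is a homomorphism to $\Nu^*$ with kernel $G_0(\PP)$. \qed
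\end{proof}

Every semifield coordinatizes a projective plane. If the plane is not Desarguesian, then its full collineation group is an extension of a $p$-group by the autotopism group \cite[Chapter VIII]{HP}. A conjecture going back to Hughes says that these groups are always solvable, see \cite[Section VIII.6]{HP} and \cite[Problem 11.76]{Kourovka}. The earlier results are mainly of three kinds:
\begin{enumerate}
\item The conjecture holds under conditions on the power of $2$ in the dimension. For instance, it holds for odd dimension over a nucleus, by Burmester and Hughes \cite{BH}. For even order, see also Ganley \cite{Ganley}.
\item The autotopism group has been computed for particular families. Examples are the generalized twisted fields \cite{BJJ}, cyclic semifields \cite{Dempwolff}, and the commutative family of G\"olo\u{g}lu and K\"olsch \cite{GK,KLT}. A similar calculation with linearized polynomials decides isotopy within the family of Zhou and Pott \cite{ZP}.
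\item Individual non-solvable subgroups, such as $A_5$, have been studied by matrix methods \cite{KD}.
\end{enumerate}

We treat commutative semifields as a class, without any formula for the multiplication.

\begin{theorem}\label{th:main}
Let $\Sf$ be a commutative semifield of order $p^n$, and let $q=|N_m(\Sf)|$.
\begin{enumerate}
\item[(1)] If $q\not\equiv3\pmod4$, then $\At(\Sf)$ is solvable.
\item[(2)] If $q\equiv3\pmod4$, then $\At(\Sf)$ is solvable, except possibly when $6\mid n$, or when $p\equiv11\pmod{12}$, $4\mid n$ and $n>8$.
\item[(3)] In all cases $\At(\Sf)$ has at most one non-abelian composition factor. Such a factor is $A_7$ or $\mathrm{PSL}_2(r)$ with $r$ odd.
\item[(4)] The automorphism group of $\Sf$ has cyclic Sylow $2$-subgroups. The automorphism group of every semifield isotopic to $\Sf$ is solvable.
\end{enumerate}
\end{theorem}

Part (1) applies if $p=2$, if $p\equiv1\pmod 4$, or if $q$ is a square. The symplectic semifields are obtained from the commutative ones by Knuth's operations \cite{Kantor}, and these do not change the isomorphism type of the autotopism group. Hence:

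\begin{corollary}
Let $p=2$ or $p\equiv1\pmod4$. Every non-Desarguesian plane coordinatized by a commutative or a symplectic semifield of characteristic $p$ has a solvable collineation group.
\end{corollary}

\begin{remark}
Theorem \ref{th:main} falls short of the full conjecture, even for commutative semifields. We do not know whether the exceptions in (2) occur.
\end{remark}

\begin{remark}
The proof controls involutions by counting squares, and this method has precedents. The closest are the work of Biliotti and Korchm\'aros \cite{BK} on $2$-groups preserving an oval, and that of Ho \cite{Ho} on Sylow $2$-subgroups of multiplier groups. The graph of $f$, with one point at infinity, is an oval preserved by $G(\PP)$. So Lemma \ref{le:two}(2) below should be seen as a semifield version of known restrictions on four-groups acting on ovals. We give direct proofs of everything we need about semifields.
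\end{remark}

We end this section with the facts on finite groups that we use. A group is \emph{$2$-nilpotent} if it has a normal subgroup of odd order whose index is a power of $2$. By $O(H)$ we denote the largest normal subgroup of odd order of $H$.
\begin{enumerate}
\item[(G1)] Groups of odd order are solvable \cite{FT}. Hence $2$-nilpotent groups are solvable.
\item[(G2)] A $2$-group without a Klein four-subgroup is cyclic or generalized quaternion. A group with cyclic Sylow $2$-subgroups is $2$-nilpotent \cite[Chapters 5 and 7]{Gor}.
\item[(G3)] A group which is not $2$-nilpotent contains a $2$-subgroup $R$, normalized by an element $\theta$ of odd prime power order, with the following properties. The element $\theta$ centralizes the Frattini subgroup $\Phi(R)$, and it acts irreducibly and non-trivially on $R/\Phi(R)$. Either $R$ is elementary abelian, or $Z(R)=R'=\Phi(R)$ is elementary abelian. This is Frobenius' normal complement theorem combined with the Hall--Higman reduction \cite[Sections 7.4 and 5.3]{Gor}.
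\item[(G4)] If an involution $t\in H$ commutes with none of its other conjugates, then $H=O(H)C_H(t)$ \cite{Gl}.
\item[(G5)] If the Sylow $2$-subgroups of $H$ are dihedral or Klein four-groups, then $H/O(H)$ is a $2$-group, or $A_7$, or a subgroup of $\mathrm{P\Gamma L}_2(r)$ containing $\mathrm{PSL}_2(r)$ with $r$ odd \cite{GW}.
\end{enumerate}
The last two facts are needed only for Theorem \ref{th:main}(3).

\section{Involutions in odd characteristic}

In a commutative presemifield, two elements are determined by their sum and their product.

\begin{lemma}\label{le:pairs}
Let $p$ be any prime.
\begin{enumerate}
\item[(1)] If $x+y=u+v$ and $x*y=u*v$, then $\{x,y\}=\{u,v\}$.
\item[(2)] We have $f(x)=f(y)$ if and only if $x=\pm y$.
\item[(3)] Let $g\in G(\PP)$, and let $Y$ be a subspace of $X$. If $\hat g$ fixes $f(y)$ for all $y\in Y$, then $g$ acts on $Y$ as $1$ or as $-1$.
\end{enumerate}
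\end{lemma}
\begin{proof}
For (1), note that $(x-u)*(x-v)=x*x-x*(x+y)+x*y=0$. For (2), note that $f(x)-f(y)=(x-y)*(x+y)$. In (3), we get $gy=\pm y$ for each $y\in Y$, and $Y$ is not the union of two proper subspaces. \qed
\end{proof}

From here until the end of Section \ref{se:rest}, the prime $p$ is odd.

\begin{lemma}\label{le:one}
Let $g\neq-1$ be an involution in $G(\PP)$. Let $X_\pm$ and $W_\pm$ be the $\pm1$-eigenspaces of $g$ and $\hat g$. These four spaces have dimension $n/2$, and $(X_+,W_+,*)$ is a sub-presemifield. Moreover,
\begin{equation}\label{eq:halves}
W_+\setminus\{0\}=f(X_+\setminus\{0\})\ \sqcup\ f(X_-\setminus\{0\}).
\end{equation}
\end{lemma}
\begin{proof}
Both $X_+$ and $X_-$ are nonzero. For $0\ne e\in X_+$, the bijection $R_e$ maps $X_\pm$ onto $W_\pm$. For $0\ne e\in X_-$, it maps $X_\pm$ onto $W_\mp$. This proves the first statement. The two sets on the right side of (\ref{eq:halves}) lie in $W_+\setminus\{0\}$. By Lemma \ref{le:pairs}(2) they are disjoint, and each has $(p^{n/2}-1)/2$ elements. \qed
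\end{proof}

Since (\ref{eq:halves}) leaves no room in $W_+$, it restricts the position of any second involution.

\begin{lemma}\label{le:two}
Let $g\neq-1$ be an involution in $G(\PP)$, and let $u\in G(\PP)$.
\begin{enumerate}
\item[(1)] The centralizer of $g$ in $G(\PP)$ acts on $(X_+,W_+,*)$ by strong autotopisms, with kernel $\langle g\rangle$.
\item[(2)] If $u^2=1$ and $ug=gu$, then $u\in\{\pm1,\pm g\}$.
\item[(3)] If $u^2=1$ and $ug=-gu$, then $\hat u=-\hat g$.
\item[(4)] There are no three pairwise anticommuting involutions in $G(\PP)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An element $u$ of the centralizer preserves $X_\pm$, and $\hat u$ preserves $W_\pm$. Assume that $u$ is trivial on $X_+$. Then $\hat u$ is trivial on $W_+=X_+*X_+$, which contains $f(X_-)$. By Lemma \ref{le:pairs}(3), $u$ acts on $X_-$ as $\pm1$. Thus $u=1$ or $u=g$.

(2) By (1), it suffices to show that $u$ acts on $X_+$ as $\pm1$. Assume that it does not. Apply (\ref{eq:halves}) to the involution induced by $u$ on $(X_+,W_+,*)$. It shows that every nonzero vector of $W_+$ fixed by $\hat u$ lies in $f(X_+)$. Now take an eigenvector $y\in X_-$ of $u$. Then $f(y)$ is a nonzero vector of $W_+$ fixed by $\hat u$. Hence $f(y)\in f(X_+)$, which contradicts Lemma \ref{le:pairs}(2).

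(3) The element $-1$ of $G(\PP)$ acts trivially on $W$, so $\hat u$ commutes with $\hat g$. The map $u$ interchanges $X_+$ and $X_-$. Therefore $\hat u$ interchanges the two parts of (\ref{eq:halves}), and it fixes no nonzero vector of $W_+$. Since $\hat u^2=1$, it acts as $-1$ on $W_+$. By Lemma \ref{le:one}, applied to $u$, the fixed space of $\hat u$ has dimension $n/2$. So this space is $W_-$.

(4) Let $g_1,g_2,g_3$ be such involutions. By (3), we have $\hat g_2=-\hat g_1=\hat g_3$. Lemma \ref{le:pairs}(3) gives $g_2=\pm g_3$, and then $g_2$ and $g_3$ commute. \qed
\end{proof}

\begin{remark}
For the presemifields of Zhou and Pott \cite{ZP}, we have up to a scalar
$$f(a,b)=\bigl(a^{p^k+1}+\alpha(b^{p^k+1})^\sigma,\ ab\bigr),$$
with $\alpha$ a non-square. Here $g(a,b)=(a,-b)$ is an involution, and (\ref{eq:halves}) is the partition of the nonzero elements of a finite field into squares and non-squares. By Lemma \ref{le:two}(2), a doubling of this kind cannot be carried out twice in a compatible way: no commutative presemifield of odd order has a grading by the Klein four-group with four nonzero components.
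\end{remark}

\begin{theorem}\label{th:stab}
Let $p$ be odd and $0\neq e\in X$. The stabilizer of $e$ in $G(\PP)$ has cyclic Sylow $2$-subgroups.
\end{theorem}
\begin{proof}
The stabilizer does not contain $-1$. By Lemma \ref{le:two}(2), it contains no Klein four-group. Assume that it contains a quaternion group $Q$ of order $8$, with central involution $g$. By Lemma \ref{le:two}(1), $Q$ induces on $(X_+,W_+,*)$ a Klein four-group fixing $e$. We have just excluded this for every commutative presemifield of odd order. The claim follows from (G2). \qed
\end{proof}

\section{Solvability in odd characteristic}

We first show that only one configuration can prevent a group of strong autotopisms from being $2$-nilpotent.

\begin{proposition}\label{pr:quaternion}
Let $K$ be a subfield of $\Nu$, and let $H$ be a group of $K$-linear elements of $G(\PP)$ which is not $2$-nilpotent. Then there is a sub-presemifield $\PP'=(X',W',*)$ of order $p^m$ such that:
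\begin{enumerate}
\item[(1)] $X'$ is a $K$-subspace of $X$, and $n/m$ is a power of $2$;
\item[(2)] $G(\PP')$ contains a $K$-linear quaternion group $Q=\{\pm1,\pm i,\pm j,\pm ij\}$;
\item[(3)] $G(\PP')$ contains an element $\theta$, whose order is a power of $3$, which permutes $\langle i\rangle$, $\langle j\rangle$, $\langle ij\rangle$ cyclically by conjugation.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $n$. Choose $R$ and $\theta$ in $H$ as in (G3).

Assume that $R$ is elementary abelian. Then $|R|\geq4$, and $\theta$ centralizes no element of $R$ other than $1$. So $-1\notin R$, which contradicts Lemma \ref{le:two}(2). Therefore $R$ is non-abelian, and $Z(R)=\Phi(R)$ is central in $R\langle\theta\rangle$. There are two cases.

\textbf{Case (1):} $Z(R)$ contains an involution $g\neq-1$. Then $X_+$ is a $K$-subspace, and $R\langle\theta\rangle$ acts $K$-linearly on $(X_+,W_+,*)$. By Lemma \ref{le:two}(1), the kernel is $\langle g\rangle\leq\Phi(R)$. Hence the image of $\theta$ normalizes the image of $R$ without centralizing it, and the induced group is not $2$-nilpotent. The claim follows by induction.

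\textbf{Case (2):} $Z(R)=\{\pm1\}$, so that $R$ is extraspecial. If $|R|\geq32$, then $R$ is the central product of a dihedral group of order $8$ and another extraspecial group. Let $g_1,g_2$ be involutions generating the first factor, and let $c$ be an element of order $4$ in the second. Then $g_1$, $g_2$ and $g_1g_2c$ are pairwise anticommuting involutions, contrary to Lemma \ref{le:two}(4). Hence $|R|=8$. The automorphism group of the dihedral group of order $8$ is a $2$-group. So $R$ is a quaternion group, and $\theta$ induces an automorphism of order $3$ on it. \qed
\end{proof}

\begin{theorem}\label{th:onemodfour}
If $|\Nu|\equiv1\pmod4$, then $G_0(\PP)$ is $2$-nilpotent, and $\At(\PP)$ is solvable.
\end{theorem}
\begin{proof}
Assume that $G_0(\PP)$ is not $2$-nilpotent, and apply Proposition \ref{pr:quaternion} with $K=\Nu$. Choose $\iota\in K$ with $\iota^2=-1$. Since $\iota x*\iota y=-x*y$, the restriction of $\iota$ to $X'$ lies in $G(\PP')$. It commutes with $Q$. Then $\iota i$, $\iota j$ and $\iota ij$ are pairwise anticommuting involutions, contrary to Lemma \ref{le:two}(4). The second statement follows from (G1) and Lemma \ref{le:reduction}. \qed
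\end{proof}

If $-1$ is not a square in $\Nu$, the elements of order $4$ in $Q$ have no eigenvectors. We can still restrict the dimension.

\begin{lemma}\label{le:dimension}
Let $p\equiv3\pmod4$. Let $(X,W,*)$ be a commutative presemifield of order $p^m$ which admits $Q$ and $\theta$ as in Proposition \ref{pr:quaternion}. Then $m$ is even, and:
\begin{enumerate}
\item[(1)] there is an integer $k$ with $m/4<k\leq m/3$;
\item[(2)] $4\mid m$ or $3\mid m$;
\item[(3)] if $p\not\equiv2\pmod3$, then $3\mid m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $i^2=-1$, the space $X$ is a vector space over $\F_{p^2}$, so $m$ is even. The group $Q/\{\pm1\}$ acts on $W$. We decompose $W$ into its four common eigenspaces,
$$W=W_0\oplus W_1\oplus W_2\oplus W_3,$$
numbered so that $\hat\imath$ has fixed space $W_0\oplus W_1$ and $\hat\jmath$ has fixed space $W_0\oplus W_2$. The map $\hat\theta$ permutes $W_1,W_2,W_3$ cyclically. So they have the same dimension $k$, and $m=\dim W_0+3k$.

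(1) It remains to show that $4k>m$. Let $\zeta$ be a primitive complex $p$-th root of unity. For a linear form $b$ on $W$, put
$$\gamma(b)=\sum_{x\in X}\zeta^{b(f(x))}.$$
If $b\neq0$, then $b(f(x))$ is a non-degenerate quadratic form in an even number of variables, so $\gamma(b)=\pm p^{m/2}$. Let $B$ be the space of the $p^{2k}$ forms vanishing on $W_0\oplus W_1$. If $f(x)\in W_0\oplus W_1$, then $f(ix)=f(x)$. This gives $ix=\pm x$, and thus $x=0$. By orthogonality of characters, $\sum_{b\in B}\gamma(b)=p^{2k}$. Hence
$$p^m-p^{2k}=-\sum_{0\neq b\in B}\gamma(b)\leq(p^{2k}-1)p^{m/2}.$$
This inequality is equivalent to $p^{m/2}\leq p^{2k}$. Therefore $4k\geq m$, and in case of equality $\gamma(b)=-p^{2k}\equiv3\pmod4$ for all nonzero $b\in B$.

However, take $b\neq0$ vanishing on $W_0\oplus W_1\oplus W_3$. Then $b(f(x))$ is constant on the orbits of $\langle j\rangle$. All orbits on $X\setminus\{0\}$ have length $4$, so $\gamma(b)\equiv1\pmod4$. Thus equality is impossible.

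(2) If $W_0=0$, then $m=3k$. Otherwise, take $b\neq0$ vanishing on $W_1\oplus W_2\oplus W_3$. The symmetric form $\beta(x,y)=b(x*y)$ is non-degenerate and invariant under $Q$. So $i$, $j$ and $ij$ are skew-adjoint for $\beta$. Choose $a,c\in\F_p$ with $a^2+c^2=-1$, and put $s=ai+cj$. Then $s^2=1$, the map $s$ is skew-adjoint, and it anticommutes with $ij$. Hence the eigenspaces $Y_\pm$ of $s$ are totally isotropic, and $ij$ interchanges them. It follows that $\beta(x,ijy)$ is a non-degenerate alternating form on $Y_+$, which has dimension $m/2$. Thus $4\mid m$.

(3) First let $p\equiv1\pmod3$. Since $\theta$ is not a scalar, it has a power $\tau$ which is not a scalar, while $\tau^3=c$ is a scalar. If $c$ is not a cube in $\F_p$, then $X$ is a vector space over $\F_p[\tau]\cong\F_{p^3}$, and $3\mid m$. Otherwise, after multiplying $\tau$ by a scalar, we may assume that $\tau^3=1$ and that $1$ is an eigenvalue of $\tau$. Let $\omega\in\F_p$ be a primitive cube root of unity. For $t\in\mathbb{Z}/3\mathbb{Z}$, let $X^{(t)}$ and $W^{(t)}$ be the $\omega^t$-eigenspaces of $\tau$ and $\hat\tau$. Multiplication by a nonzero element of $X^{(s)}$ maps $X^{(t)}$ onto $W^{(s+t)}$. Such elements exist for $s=0$ and for some $s\neq0$. Hence the three spaces $W^{(t)}$ have the same dimension, and $3\mid m$.

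Now let $p=3$. Let $\tau$ be a power of $\theta$ of order $3$, and put $\nu=\tau-1$ and $\hat\nu=\hat\tau-1$. For $0\neq e\in\ker\nu$ we have $\hat\nu R_e=R_e\nu$, so $\nu$ and $\hat\nu$ are similar. If $\nu^2=0$, then $\hat\nu^2=0$, and
$$0=\hat\nu^2f(x)=f(x+2\nu x)-2f(x+\nu x)+f(x)=2f(\nu x)$$
for all $x$. This is false, so there is a nonzero $y\in\nu^2X$. The map $e\mapsto e*y$ embeds $\ker\nu$ into $\hat\nu^2W$. Hence $\dim\ker\nu\leq\mathrm{rank}\,\nu^2$. The left side counts all Jordan blocks of $\nu$, and the right side counts those of size $3$. So all blocks have size $3$, and $3\mid m$. \qed
\end{proof}

\begin{theorem}\label{th:threemodfour}
Let $|\Nu|\equiv3\pmod4$, and assume that $G_0(\PP)$ is not $2$-nilpotent. Then either $6\mid n$, or $p\equiv11\pmod{12}$, $4\mid n$ and $n>8$.
\end{theorem}
\begin{proof}
We have $p\equiv3\pmod4$. Take $m$ from Proposition \ref{pr:quaternion}. It divides $n$, and it is even by Lemma \ref{le:dimension}. If $3\mid m$, then $6\mid n$. Otherwise, Lemma \ref{le:dimension}(2) and (3) give $4\mid m$ and $p\equiv2\pmod3$. Lemma \ref{le:dimension}(1) excludes $m=4$ and $m=8$. \qed
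\end{proof}

Together with (G1) and Lemma \ref{le:reduction}, this proves Theorem \ref{th:main}(2).

\section{The composition factors in the remaining cases}\label{se:rest}

\begin{theorem}\label{th:factors}
Let $p$ be odd and $H\leq G(\PP)$. Then $H$ has at most one non-abelian composition factor, and such a factor is $A_7$ or $\mathrm{PSL}_2(r)$ with $r$ odd.
\end{theorem}
\begin{proof}
We use induction on $n$. We may assume that $-1\in H$. By Theorem \ref{th:onemodfour}, we may also assume that $-1$ is not a square in $\Nu$. Put $\bar H=H/\{\pm1\}$.

If $-1$ is the only involution of $H$, then the Sylow $2$-subgroups of $H$ are cyclic or generalized quaternion. Those of $\bar H$ are cyclic, dihedral or Klein four-groups. The claim follows from (G1), (G2) and (G5).

So let $g\neq-1$ be an involution of $H$. No involution $u\in H$ anticommutes with $g$. Indeed, in that case $\iota=gu$ would satisfy $\iota^2=-1$, and $\iota x*\iota y=-x*y$ by Lemma \ref{le:two}(3). Replacing $y$ by $\iota y$ gives $\iota x*y=x*\iota y$. Then $\iota\in\Nu$, contrary to our assumption.

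Let $u$ be a conjugate of $g$ whose image $\bar u$ commutes with $\bar g$. Then $ug=\pm gu$, so $ug=gu$, and Lemma \ref{le:two}(2) gives $\bar u=\bar g$. By (G4), we have $\bar H=O(\bar H)C_{\bar H}(\bar g)$. The preimage of $C_{\bar H}(\bar g)$ in $H$ contains $C_H(g)$ with index at most $2$. By (G1), the groups $H$ and $C_H(g)$ have the same non-abelian composition factors. By Lemma \ref{le:two}(1), the group $C_H(g)/\langle g\rangle$ acts faithfully on a sub-presemifield of order $p^{n/2}$, and the induction hypothesis applies. \qed
\end{proof}

\begin{remark}
The proofs show what is needed to settle the conjecture for all commutative semifields. It would suffice to exclude, for $p\equiv3\pmod4$, the configuration of Lemma \ref{le:dimension} with $4k>m$. The character sum used there excludes only $4k\leq m$.
\end{remark}

\section{Commutative semifields of even order}

For $p=2$, the map $f$ is an additive bijection, so there is no analogue of (\ref{eq:halves}). We count pairs instead, by means of Lemma \ref{le:pairs}(1). For an element or a subgroup $V$ of $G(\PP)$, we write $X^V$ and $W^V$ for its fixed spaces.

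\begin{lemma}\label{le:evenbaer}
Let $p=2$, and let $V\leq G(\PP)$ be a $2$-group. Then $(X^V,W^V,*)$ is a sub-presemifield, and $W^V=X^V*X^V$. If $g\in G(\PP)$ is an involution, then $|X^g|=2^{n/2}$.
\end{lemma}
\begin{proof}
There is a nonzero $e\in X^V$, and the bijection $R_e$ commutes with the action of $V$. So $W^V=e*X^V$, which gives the first statement.

Since $(1+g)^2=0$, we have $\dim X^g\geq n/2$. Take $x\notin X^g$. For $v\in X^g$, we have
$$(1+\hat g)(x*v)=(x+gx)*v.$$
Hence $\dim X^g\leq\mathrm{rank}(1+\hat g)=n-\dim X^g$. \qed
\end{proof}

\begin{theorem}\label{th:even}
If $p=2$, then $G(\PP)$ has cyclic Sylow $2$-subgroups, and $\At(\PP)$ is solvable.
\end{theorem}
\begin{proof}
\textbf{Claim 1:} Distinct involutions have distinct fixed spaces.

Assume that $X^g=X^u$. Then $W^g=W^u$ by Lemma \ref{le:evenbaer}. Let $x\notin X^u$. The sum $x+ux$ and the product $x*ux$ are fixed by $u$, and therefore by $g$. By Lemma \ref{le:pairs}(1), the set $\{x,ux\}$ is invariant under $g$. As $gx\neq x$, we get $gx=ux$. This also holds on $X^u$, so $g=u$.

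\textbf{Claim 2:} $G(\PP)$ contains no Klein four-group.

Let $V$ be such a group, and put $s=|X^V|=|W^V|\geq2$. Let $g\in V$ be an involution. By Claim 1 and Lemma \ref{le:evenbaer}, the other involutions of $V$ act non-trivially on $X^g$. Applying Lemma \ref{le:evenbaer} to $(X^g,W^g,*)$, we obtain $|X^g|=s^2$. So $V$ has exactly $3(s^2-s)/2$ orbits $\{x,y\}$ of length $2$ on $X$. By Lemma \ref{le:pairs}(1), the map
$$\{x,y\}\mapsto(x+y,\ x*y)\in(X^V\setminus\{0\})\times W^V$$
is injective on these orbits. The target has only $s^2-s$ elements, a contradiction.

\textbf{Claim 3:} $G(\PP)$ contains no quaternion group of order $8$.

Let $Q$ be such a group with central involution $g$, and let $u\in Q$ have order $4$. The map $1+u$ is nilpotent and nonzero. Therefore $\ker(1+u)$ is a proper subspace of $\ker(1+u)^2=X^g$. So the Klein four-group $Q/\langle g\rangle$ acts faithfully on $(X^g,W^g,*)$, contrary to Claim 2 for this presemifield.

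By (G2), the Sylow $2$-subgroups of $G(\PP)$ are cyclic and $G(\PP)$ is $2$-nilpotent. By (G1) and Lemma \ref{le:reduction}, $\At(\PP)$ is solvable. \qed
\end{proof}

We can now finish the proof of Theorem \ref{th:main}. Part (1) follows from Theorems \ref{th:onemodfour} and \ref{th:even}, and part (2) was proved after Theorem \ref{th:threemodfour}. Part (3) follows from Theorems \ref{th:factors} and \ref{th:even}, together with Lemma \ref{le:reduction}.

The first statement of (4) follows from Theorems \ref{th:stab} and \ref{th:even}. For the second, let $\Sf'$ be a semifield isotopic to $\Sf$. The isotopism identifies the automorphism group of $\Sf'$ with a subgroup of $\At(\Sf)$ whose first components fix a common nonzero vector. The intersection of this subgroup with $G_0$ has cyclic Sylow $2$-subgroups, by the same two theorems. It is solvable by (G2) and (G1), and Lemma \ref{le:reduction} completes the proof. \qed

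\end{document}
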